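\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\mathrm{E}\!\left[#1\right]}
\newcommand{\im}{\mathrm{Im}}

\begin{document}
\title{Distortion-Free Image Storage in Hot Vapors with Algebraic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that an arbitrary image can be stored in a hot atomic vapor without distortion from atomic motion. The image is encoded in Laguerre-Gauss modes, and a set of structured coupling beams stores it in a superposition of sublevels that records the position of each atom. For any isotropic motion, all images are then retrieved with one common attenuation factor. Under diffusion this factor is $1/(1+\beta t)$, where $e^{-\beta t}$ is the attenuation at the edge of the image in Fourier-plane storage with the same number of pixels per area. We prove that no control acting on the atoms individually can guarantee more than $1/(\beta t)$, so the scheme is asymptotically optimal. With finitely many sublevels, the error is exponentially small in their number, uniformly in the number of pixels.
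\end{abstract}

\maketitle

A memory that keeps the transverse profile of light can buffer a whole picture, or many parallel signals, in one device. It should return both amplitude and phase, and it should do so without knowing the image in advance. Electromagnetically induced transparency (EIT) is well suited to this task, since it maps a weak probe field point by point onto a long-lived Raman coherence and back \cite{dsp}.

Hot vapors are among the simplest EIT media, but their atoms diffuse and carry the coherence with them \cite{rmp}. Several remedies are known. Vortices keep their dark cores \cite{vortex}, and phase shifts between neighboring features protect a known image \cite{shuker}. For unknown images, Zhao, Wang, Xiao, and Yelin proposed to place the cell in the transform plane of a $4f$ system \cite{zhao}, as was demonstrated in Ref.~\cite{howell}. Edges then stay sharp, but the image fades exponentially in time, and faster at its rim than at its center. Later work used correlation imaging \cite{cho}, self-similar modes \cite{selfsim}, and superpositions of Bessel beams \cite{bessel}. The last are exactly invariant in shape, but their spectrum is confined to a single ring and they too decay exponentially. Active methods against motional dephasing \cite{freeze} compensate one known wave vector, whereas an image contains many.

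In this paper, we remove the distortion altogether and replace the exponential loss by a power law. The idea is to structure the coupling light as well as the probe, so that the internal state of each atom carries a ``tag'' of the place where it was written. Atoms that have moved far are then dark to the reading light, and the blur from those that have moved a little cancels exactly. We bound the errors due to a finite set of sublevels and a finite cell, and we prove that the power law cannot be improved at long times. The ingredients we borrow are EIT with several coupling fields \cite{multipod} and the algebra of the lowest Landau level \cite{lll,torus}. Landau levels of polaritons have been studied before \cite{polariton}, but to our knowledge not as a protection against atomic motion.

We use the model of Ref.~\cite{zhao}. The atoms start in $\ket{2}$, the probe drives $2\leftrightarrow1$, and the coupling light drives $3\leftrightarrow1$. The cell is short, so only transverse motion matters. The probe is written once and read once, and both steps are lossless and fast compared with the motion. An image is any vector of $N$ complex pixel amplitudes, which fixed passive optics converts to a probe field and back. The \emph{fidelity} is the squared overlap of the normalized input and output images. The \emph{guaranteed efficiency} $\eta$ is the smallest fraction of energy retrieved, taken over all images. Let $s_1\ge s_2\ge\dots$ be the singular values of the map from the field entering the cell to the field leaving it. Passive optics cannot increase singular values, so the min-max principle gives $\eta\le s_N^2$.

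For comparison, we first take the usual plane-wave coupling beam and a circular cell of area $A$ with a depolarizing wall. The coherence decays in the eigenmodes of diffusion \cite{shaham}, so $s_n=\exp(-D\Lambda_nt)$, where $D$ is the diffusion coefficient and $\Lambda_n$ is the $n$th Dirichlet eigenvalue of $-\nabla^2$. For a disk, P\'olya's inequality $\Lambda_n\ge4\pi n/A$ holds for all $n$ \cite{polya}. Hence
\begin{equation}
\eta\;\le\;e^{-2\beta_0t},\qquad \beta_0\;=\;\frac{4\pi DN}{A}. \label{ceiling}
\end{equation}
This limit holds however the probe is shaped. In the $4f$ scheme, an image point that corresponds to wavenumber $k$ decays in amplitude at the rate $Dk^2$ \cite{zhao}. Passing $N\gg1$ pixels through the area $A$ takes wavenumbers up to $k^2=4\pi N/A$, so $\beta_0$ is just the decay rate at the edge of that image.

We now describe the new scheme, at first for an unbounded cell. Fix a length $w$, put $\zeta=(x+iy)/w$, and consider the orthonormal Laguerre-Gauss modes
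\begin{equation}
u_m(\zeta)\;=\;\frac{\zeta^m}{\sqrt{\pi\,m!}}\;e^{-|\zeta|^2/2},\qquad m=0,1,2,\dots \label{modes}
\end{equation}
The first lens of the $4f$ system is replaced by a mode converter \cite{mplc} that sends pixel $m$ into $u_m$, and the second lens by its inverse. The probe in the cell is then
\begin{equation}
\psi(\zeta)\;=\;F(\zeta)\,e^{-|\zeta|^2/2}, \label{image}
\end{equation}
where $F$ is a polynomial of degree less than $N$. Such fields fill a disk of radius about $w\sqrt N$, so each pixel takes the area $\pi w^2$.

Next, we replace $\ket{3}$ by a set of sublevels $\ket{3_j}$, each coupled to $\ket{1}$ by its own beam. We write the Rabi frequencies as $\Omega_j(\zeta)=\Omega\,\tau_j^*(\zeta)$ with $\sum_j|\tau_j|^2=1$, and we call $\ket{\tau(\zeta)}=\sum_j\tau_j(\zeta)\ket{3_j}$ the tag. The coupling term of the Hamiltonian is proportional to $\Omega\ket{1}\bra{\tau(\zeta)}+{\rm H.c.}$ At every point the atom is therefore an ordinary $\Lambda$ system with uniform coupling $\Omega$ and storage state $\ket{\tau(\zeta)}$, and the orthogonal superpositions are decoupled \cite{morris}. Up to a constant, writing creates the vector of Raman coherences $\ket{S(\zeta,0)}=\psi(\zeta)\ket{\tau(\zeta)}$, and reading with the same beams returns $\langle\tau(\zeta)|S(\zeta,t)\rangle$.

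The coupling beams we choose are the modes of \eq{modes} with equal powers, $\Omega_j=\sqrt\pi\,\Omega\,u_j$. For the moment all $j\ge0$ are allowed. Summing the exponential series gives the overlap of two tags,
\begin{equation}
C(\zeta,\zeta')\;=\;\langle\tau(\zeta)|\tau(\zeta')\rangle
\;=\;e^{\zeta\zeta'^*-|\zeta|^2/2-|\zeta'|^2/2}
\;=\;e^{-|\zeta-\zeta'|^2/2}\,e^{i\,\im(\zeta\zeta'^*)}. \label{overlap}
\end{equation}
In particular $C(\zeta,\zeta)=1$, as required.

An atom found at $\zeta$ after the time $t$ started at $\zeta+\xi$, where $\xi$ is random. We assume only that the distribution of $\xi$ is isotropic and independent of position and internal state. With $\mathrm E$ denoting the average over the motion, $\ket{S(\zeta,t)}=\av{\ket{S(\zeta+\xi,0)}}$. The retrieved field is thus
\begin{equation}
\psi_{\rm out}\;=\;\av{T_\xi\psi},\qquad (T_\xi\psi)(\zeta)\;=\;C(\zeta,\zeta+\xi)\,\psi(\zeta+\xi). \label{out}
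\end{equation}
We insert Eqs.~(\ref{image}) and (\ref{overlap}) and use $\zeta(\zeta+\xi)^*-|\zeta+\xi|^2=-\zeta^*\xi-|\xi|^2$. This yields
\begin{equation}
(T_\xi\psi)(\zeta)\;=\;e^{-|\xi|^2}\,e^{-|\zeta|^2/2}\,\Bigl\{e^{-\zeta^*\xi}F(\zeta+\xi)\Bigr\}. \label{key}
\end{equation}
The expression in braces is an entire function of $\xi$. Its mean over any circle $|\xi|={\rm const}$ therefore equals its value at $\xi=0$, which is $F(\zeta)$. We obtain our central result,
\begin{equation}
\psi_{\rm out}(\zeta)\;=\;\kappa(t)\,\psi(\zeta),\qquad \kappa(t)\;=\;\av{e^{-|\xi|^2}}. \label{main}
\end{equation}
Under diffusion, $|\xi|^2$ is exponentially distributed with mean $4Dt/w^2$, so that
\begin{equation}
\kappa(t)\;=\;\frac{1}{1+\beta t},\qquad \beta\;=\;\frac{4D}{w^2}. \label{algebraic}
\end{equation}
For $A=N\pi w^2$ this $\beta$ is the rate $\beta_0$ of \eq{ceiling}.

These equations have four consequences. (i) Every image has fidelity one at all times, and no correction that depends on $t$ or $D$ is needed. (ii) The dark spots of the probe, which are the zeros of $F$, neither fill in nor move. (iii) The guaranteed efficiency is $(1+\beta t)^{-2}$, which exceeds $e^{-2\beta t}$ for all $t>0$, and by an exponentially large factor at long times. (iv) No buffer gas is needed: for free flight with velocity variance $v^2$ per axis, \eq{main} gives $\kappa=(1+2v^2t^2/w^2)^{-1}$. The gain concerns unknown images. A particular image that contains only low spatial frequencies can lose less energy without tags.

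The power law has a simple origin. Only atoms within about $w$ of their starting point emit, and in two dimensions their fraction falls as $w^2/(4Dt)$. The reason that they cause no blur can also be stated for a single displacement. Let $P$ project onto the span of all $u_m$, which is the lowest Landau level. Since $\zeta^*e^{-|\zeta|^2}=-\partial_\zeta e^{-|\zeta|^2}$, integration by parts shows that a factor $\zeta^*$ acts under $P$ as $\partial_\zeta$ on the analytic part of the field \cite{lll}. The factor $e^{-\zeta^*\xi}$ in \eq{key} thus shifts the argument of $F$ back by $\xi$, and
\begin{equation}
PT_\xi P\;=\;e^{-|\xi|^2}P. \label{detect}
\end{equation}
This has the form of the condition for an error-detecting code \cite{kl}: a displacement causes loss, but no mixing of pixels.

A real atom offers only a finite number $L\ge2$ of storage sublevels. We show next that $L$ need not grow with $N$, because the tags can be reused periodically. Write $\zeta=X+iY$ and define
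\[
\phi_q(\zeta)\;=\;(2/\pi)^{1/4}\exp\left[-(Y-q)^2+i(2q-Y)X\right].
\]
A Gaussian integral gives $\int\phi_q^*(\zeta)\phi_q(\zeta')\,dq=C(\zeta,\zeta')$. With $a=\sqrt{\pi L}$ and $b=a/L=\pi/a$, let
\begin{equation}
h_j(\zeta)\;=\;\sqrt b\sum_{n=-\infty}^{\infty}\phi_{jb+na}(\zeta),\qquad j=0,\dots,L-1. \label{theta}
\end{equation}
Each $h_j$ is a set of Gaussian stripes with tilted wave fronts. Their complex conjugates are the Landau states of a torus \cite{torus}. Poisson summation over $l$ gives
\[
\sum_jh_j^*(\zeta)h_j(\zeta')\;=\;b\sum_{l,n}\phi_{lb}^*(\zeta)\,\phi_{lb+na}(\zeta')
\;=\;\sum_{m,n}\int e^{-2imaq}\,\phi_q^*(\zeta)\,\phi_{q+na}(\zeta')\,dq,
\]
where $l$, $m$, and $n$ run over the integers. For the lattice point $\nu=a(m+in)$, a comparison of exponents shows that
\[
e^{-2imaq}\,\phi_{q+na}(\zeta')\;=\;(-1)^{mnL}\,e^{i\,\im(\nu\zeta'^*)}\,\phi_q(\zeta'-\nu).
\]
Therefore
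\begin{equation}
\sum_jh_j^*(\zeta)h_j(\zeta')\;=\;\sum_\nu(-1)^{mnL}\,e^{i\,\im(\nu\zeta'^*)}\,C(\zeta,\zeta'-\nu). \label{images}
\end{equation}
The term $\nu=0$ is the ideal overlap. To measure the others we introduce
\[
\sigma(c)\;=\sum_{(m,n)\ne(0,0)}e^{-c(m^2+n^2)},
\]
which approaches $4e^{-c}$ for large $c$. Setting $\zeta'=\zeta$ in \eq{images} shows that $|h|^2=\sum_j|h_j|^2$ differs from one by at most $\delta=\sigma(\pi L/2)<0.19$. We take the tags $\tau_j=h_j/|h|$, and we pass the probe through a fixed gray filter of amplitude transmission $|h|/\sqrt{1+\delta}\le1$ on each side of the cell.

The overlap $C$ in \eq{out} is now replaced by \eq{images} divided by $1+\delta$. The retrieved field becomes $(1+\delta)^{-1}\sum_\nu\av{T_{\xi-\nu}W_\nu\psi}$, where
\[
(W_\nu\psi)(\zeta)\;=\;(-1)^{mnL}\,e^{i\,\im(\nu\zeta^*)}\,\psi(\zeta+\nu).
\]
The operator $W_\nu$ is unitary. It maps $F(\zeta)$ to $\pm e^{-\nu^*\zeta-|\nu|^2/2}F(\zeta+\nu)$, so it preserves the range of $P$. We may then apply \eq{detect} term by term. Under diffusion $\av{e^{-|\xi-\nu|^2}}=\kappa\,e^{-\kappa|\nu|^2}$, and we find
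\begin{equation}
P\psi_{\rm out}\;=\;\frac{\kappa}{1+\delta}\Bigl(\psi+\sum_{\nu\ne0}e^{-\kappa|\nu|^2}\,W_\nu\psi\Bigr). \label{finiteL}
\end{equation}
For $\|\psi\|=1$, the sum has norm at most $\sigma(\pi L\kappa)$.

We also restore the depolarizing wall, at the radius $R=(\sqrt N+d)\,w$ with $d>0$. The modes $u_m$ are orthogonal on every centered annulus, and in the mode $u_m$ the variable $|\zeta|^2$ has a gamma distribution of shape $m+1\le N$. By the Chernoff bound, the energy of a unit image outside $|\zeta|=\rho\ge\sqrt N$ is at most
\[
(\rho^2/N)^N\,e^{N-\rho^2}\;\le\;e^{-(\rho-\sqrt N)^2}.
\]
Fix one history of displacements, and suppose that its largest excursion does not exceed some $s<d$. The wall can then affect only atoms that start at $|\zeta|\ge\sqrt N+d-s$. Tags and filters multiply the field by factors of modulus at most one, so for this history the wall changes the output by at most $e^{-(d-s)^2/2}$ in norm. For any other history the change is at most one. L\'evy's inequality \cite{levy} states that the largest excursion exceeds $s$ with at most twice the probability that the final displacement does, that is, with probability at most $2e^{-s^2/(\beta t)}$. We average over histories and choose $s=d\sqrt{\beta t}/(\sqrt2+\sqrt{\beta t})$, which makes the two exponents equal. The wall thus changes the output by at most $3\exp[-d^2/(\sqrt2+\sqrt{\beta t})^2]$.

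The output converter keeps the modes $m<N$, and this projection cannot increase an error. Every unit image therefore comes back as $\kappa(\psi+\chi)/(1+\delta)$, with
\begin{equation}
\|\chi\|\;\le\;\epsilon\;=\;\sigma\!\left(\frac{\pi L}{1+\beta t}\right)+3(1+\delta)(1+\beta t)\exp\!\left[-\frac{d^2}{(\sqrt2+\sqrt{\beta t})^2}\right]. \label{eps}
\end{equation}
The distance from $\psi$ to the complex line spanned by $\psi+\chi$ is at most $\epsilon$. For $\epsilon<1$ it follows that
\begin{equation}
{\rm fidelity}\;\ge\;1-\epsilon^2,\qquad
\eta\;\ge\;\left[\frac{1-\epsilon}{(1+\delta)(1+\beta t)}\right]^2,\qquad
\beta\;=\;\beta_0\Bigl(1+\frac{d}{\sqrt N}\Bigr)^2. \label{final}
\end{equation}
Because $\epsilon$ does not depend on $N$, the margin $d$ costs a vanishing fraction of the area for large images.

At fixed $\epsilon$, the number of sublevels has to grow in proportion to $1+\beta t$. Nearly linear growth is unavoidable in free diffusion. With $L$ components each $\Lambda_n$ occurs $L$ times, so $s_N\le e^{-\beta_0t/L}$ for any tags. An amplitude $1/(1+\beta_0t)$ thus requires $L\ge\beta_0t/\ln(1+\beta_0t)$.

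As an example, we evaluate these bounds for a $100\times100$ image with $w=200\ \mu$m and the value $D=1.5$ cm$^2$/s used in Ref.~\cite{zhao}, so that $\beta=1.5\times10^4$ s$^{-1}$. For $L=5$, $d=9$ ($R=21.8$ mm), and $\beta t=3$ ($t=200\ \mu$s), \eq{eps} gives $\epsilon<0.084$. Every image has fidelity above $0.99$ and efficiency above $5.2\%$, whereas \eq{ceiling} limits the same cell to $\eta<0.65\%$. For $L=15$, $d=12$, and $\beta t=8$ ($t\approx530\ \mu$s), we have $\epsilon<0.031$. The fidelity then exceeds $0.999$ and $\eta>1.1\%$, against a limit of $3\times10^{-6}$ without tags.

It is natural to ask whether other tags, or fields applied during storage, could do much better. They cannot. Let the probe enter and leave through an aperture of area $A$. We allow any number of sublevels, any write and read tags of norm at most one, and any external fields that act on each atom separately, without gain and without changing its diffusive motion. The stored amplitude of an atom is then multiplied by $U_2U_1$, where $U_1$ and $U_2$ are operators of norm at most one that depend on the first and second halves of its path. Phase imprints, field gradients, transfer pulses, geometric phases, and depolarizing walls all have this form. Given the position $\bm r''$ at time $t/2$, the two halves of a Brownian path are independent. The kernel of the storage map is therefore
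\begin{equation}
K(\bm r,\bm r')\;=\;\int\langle V_2(\bm r,\bm r'')|V_1(\bm r'',\bm r')\rangle\,d^2r''. \label{split}
\end{equation}
Here $\ket{V_1}$ is $G_{t/2}(\bm r''-\bm r')$ times the mean of $U_1\ket{\tau_{\rm write}(\bm r')}$ over paths from $\bm r'$ to $\bm r''$, with $G_t(\bm r)=e^{-r^2/(4Dt)}/(4\pi Dt)$. Likewise, $\ket{V_2}$ is $G_{t/2}(\bm r-\bm r'')$ times the mean of $U_2^\dagger\ket{\tau_{\rm read}(\bm r)}$ over paths from $\bm r''$ to $\bm r$.

The norm of each vector is bounded by its factor $G_{t/2}$, and $\bm r$ and $\bm r'$ lie in the aperture. So $K$ is a product of two operators whose squared Hilbert-Schmidt norms are at most $A\int G_{t/2}^2\,d^2r=A/(4\pi Dt)$. The trace norm of a product is at most the product of the Hilbert-Schmidt norms, which gives $Ns_N\le\sum_ns_n\le A/(4\pi Dt)$. Equation (\ref{split}) also implies $|K(\bm r,\bm r')|\le G_t(\bm r-\bm r')$. Hence $s_1\le1$ and $Ns_N^2\le A\int G_t^2\,d^2r=A/(8\pi Dt)$. Altogether,
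\begin{equation}
\sqrt\eta\;\le\;\min\left\{1,\;\frac{1}{\sqrt{2\beta_0t}},\;\frac{1}{\beta_0t}\right\}. \label{bound}
\end{equation}
By \eq{final}, our scheme approaches $\sqrt\eta=1/(1+\beta_0t)$ when $N$ and $L$ grow at fixed $\beta_0t$ with $d=N^{1/4}$. For large images, the best guaranteed efficiency thus lies between $(1+\beta_0t)^{-2}$ and $(\beta_0t)^{-2}$. This fixes both the power and the prefactor at long times. We have not found the exact optimum at intermediate times, but the right side of \eq{bound} never exceeds our amplitude by more than a factor $3/2$, which is reached at $\beta_0t=1/2$ and $2$. The bound applies to one probe channel and one write-read cycle. It does not cover dividing the image among several channels or cycles, which multiplies the available area.

One more improvement is possible at short times, where $1/(1+\beta t)$ and $e^{-\beta t}$ have the same slope. We return to ideal tags in an unbounded cell, and we describe the motion by the strong-collision model \cite{rmp}. Atoms fly freely and draw a new thermal velocity at the rate $\gamma=v^2/D$. Suppose that the part of the coherence orthogonal to $\ket{\tau(\zeta)}$ is pumped away at short intervals $\Delta t$. An atom then acquires the product of the overlaps (\ref{overlap}) between its successive positions. As $\Delta t\to0$, the squared steps along its piecewise straight path add up to zero, so the modulus of this product tends to one. Along one flight the phases $\im(\zeta\zeta'^*)$ add up to the phase between its end points. The $k$th flight, with displacement $\xi_k$, therefore acts on the field as $e^{|\xi_k|^2/2}\,T_{\xi_k}$. The limit can be taken inside the average because all overlaps are bounded by one. Given their lengths, the flights have independent uniform directions, so the circle average of \eq{key} applies to each in turn. Every image is again retrieved without distortion, now with the factor
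\begin{equation}
\kappa'(t)\;=\;\av{e^{-\sum_k|\xi_k|^2/2}}\;\ge\;e^{-\av{|\xi|^2}/2}\;\ge\;e^{-\beta t/2}. \label{zeno}
\end{equation}
Here we used Jensen's inequality, the vanishing of cross terms between flights, and $\av{|\xi|^2}=\beta\,[t-(1-e^{-\gamma t})/\gamma]$. In the diffusive regime, twice as many pixels per area can thus be stored as \eq{ceiling} allows at the same efficiency, even when that efficiency is close to one. The price is control faster than the collisions. The accumulated phase is that of a uniform synthetic magnetic field \cite{gauge}, and the factor two is the one by which such a field is known to violate P\'olya's inequality \cite{flw}.

Finally, we comment on experimental conditions. These comments are estimates and are not part of the derivations above. First, the stored coherence has mean square wavenumber $4/w^2$ for every $N$, as the initial slope of \eq{algebraic} shows. Writing and reading should therefore be fast compared with $1/\beta$, which is 67 $\mu$s in the example. Second, the encoding needs ray angles up to $\theta\approx\lambda\sqrt N/(2\pi w)$, or 0.06 rad at $\lambda=795$ nm. This is $\sqrt N/2$ times larger than in the $4f$ scheme. The probe and the coupling beams belong to one family of modes, however. Under paraxial diffraction they rotate and expand together, and their common wave-front curvature cancels in the coherence. We expect longitudinal motion through this twisted pattern to give relative corrections of order $\theta^2$. Third, an excited sublevel of an alkali atom has dipole transitions to at most six ground sublevels. Direct coupling thus allows $L\le5$, with the transitions separated by a bias field, and larger $L$ requires multiphoton couplings. Cross talk between these transitions, spin relaxation, and converter losses are outside our model.

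In summary, position-dependent tags turn any isotropic atomic motion into a uniform attenuation of the stored image. Under diffusion the guaranteed efficiency rises from at most $e^{-2\beta t}$ to $(1+\beta t)^{-2}$, and at long times this is the best that single-atom control can achieve. The number of sublevels required is set by $\beta t$ and by the desired accuracy, and it is independent of the size of the image. Since \eq{main} uses only the isotropy of the motion, the method should also apply to cells without buffer gas and to cold atomic clouds.

\end{document}
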